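# A spanning-forest bound for the density Turán problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Csikvári and Nagy proved that the critical edge density of a connected graph $H$ is at most $1-t(H)^{-2}$, where $t(H)$ is the largest zero of the matching polynomial. We replace $t(H)$ by a spectral radius maximised over the forest polytope of $H$. The new bound is strictly better for every $H$ that is not a tree. It is asymptotically sharp, uniformly over all graphs, as the maximum degree grows. We prove the Csikvári–Nagy conjecture for complete bipartite graphs and determine the critical density of $K_n$ asymptotically. We also show that their Uniform Star Decomposition Conjecture is false, but holds asymptotically.

## 1. Introduction

Throughout, $H=(V,E)$ is a connected graph with $n\ge2$ vertices and maximum degree $\Delta$. A (weighted) *blow-up* of $H$ consists of disjoint finite clusters $A_v$ ($v\in V$), a probability vector $p_v$ on each $A_v$, and a bipartite graph between $A_u$ and $A_v$ for each $uv\in E$. We call the non-edges of these bipartite graphs *conflicts*. The *density* on $uv$ is $1-\sum p_u(x)p_v(y)$, where the sum is over the conflicts between $A_u$ and $A_v$. A *transversal* is a conflict-free choice of one point from each cluster.

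The *critical density* $d(H)$ is the supremum of the minimum density over blow-ups with no transversal. Put
$$\lambda_c(H)=(1-d(H))^{-1/2}.$$

### Previous results

Bondy, Shen, Thomassé and Thomassen [3] solved the problem for the triangle, and Nagy [10] solved it for trees and cycles. The best general bounds I know of are those of Csikvári and Nagy [4, Corollaries 4.5 and 5.5]:
$$\lambda_*(H)\le \lambda_c(H)\le t(H). \tag{1}$$

For the upper bound, let $t(H,r)$ be the largest zero of
$$\sum_{\text{matchings }M}(-1)^{|M|}\Big(\prod_{e\in M}r_e\Big)x^{n-2|M|},$$
and let $t(H)=t(H,\mathbf 1)$. Theorem 4.4 of [4] says, more generally, that densities at least $1-r_e$ force a transversal if $t(H,r)<1$. For $\Delta\ge2$ this gives $d(H)<1-1/(4(\Delta-1))$.

The lower bound comes from the *star decomposition* construction. A labelling $f(1),\dots,f(n)$ of $V$ is *proper* if every initial segment induces a connected graph. The vertices of the tree $T_f$ are the paths of $H$ that start at $f(1)$ and have increasing labels, and each path is joined to its one-step extensions. Then $\lambda_*(H)$ is the largest spectral radius of $T_f$ over all proper labellings.

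The Uniform Star Decomposition Conjecture [4, Conjecture 5.8] asserts that $\lambda_c=\lambda_*$. Csikvári and Nagy doubted it in general, but believed it for complete and complete bipartite graphs. In particular they conjectured that $d(K_{a,b})=1-1/(a+b-1)$ [4, Conjecture 5.16].

Sanitt and Talbot [11] extended the degree bound to hypergraphs. The upper bound in (1) is an instance of Shearer's criterion for the local lemma. That criterion is known not to be tight in general for events determined by independent variables [6, 7]. To my knowledge, however, the asymptotic factor of $2$ between the bounds on $1-d(H)$ in (1) has remained open for both $K_n$ and $K_{a,a}$.

### New results

Let $P(H)\subset\mathbb R^E$ be the convex hull of the indicator vectors of the forests of $H$. For $q,r\in\mathbb R^E_{\ge0}$ define
$$\phi(q)=\max_{\tau\in P(H)}2\sum_{e\in E}\sqrt{\tau_eq_e},\qquad 
\Lambda(H,r)=\max_{\mu}\ \phi\big((r_{uv}\mu_u\mu_v)_{uv\in E}\big),$$
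where $\mu$ ranges over probability vectors on $V$. Equivalently, $\Lambda(H,r)$ is the maximum over $\tau\in P(H)$ of the spectral radius of $H$ with edge weights $\sqrt{\tau_er_e}$. Write $\Lambda(H)=\Lambda(H,\mathbf 1)$.

**Theorem A.** *If $\Lambda(H,r)<1$, then every blow-up of $H$ with densities at least $1-r_e$ has a transversal. In particular, $d(H)\le 1-\Lambda(H)^{-2}$.*

**Theorem B.** *For positive weights $r$ we have $\Lambda(H,r)\le t(H,r)$. The inequality is strict whenever $H$ contains a cycle.*

So Theorem A contains the theorem of Csikvári and Nagy. It improves their bound for every $H$ except trees, where that bound is exact.

**Theorem C.** *For every $H$,*
$$\lambda_*(H)\le\lambda_c(H)\le\Lambda(H)\le\lambda_*(H)+1 .$$

Since $\lambda_*(H)\ge\sqrt\Delta$, this determines $1-d(H)$ for every graph to within a factor $(1+\Delta^{-1/2})^2$.

**Corollary D.** *If $H$ has clique number $\omega$, then $\lambda_c(H)^2\le 2(1-1/\omega)(n-1)$. Moreover,*
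$$d(K_{a,b})=1-\frac1{a+b-1}\qquad\text{for all }a,b\ge1,$$
*and*
$$2n-3-\ln n\le\frac1{1-d(K_n)}\le 2n-4+\frac2n .$$

Thus $d(K_n)=1-\frac1{2n}+O(n^{-2}\log n)$, whereas the upper bound in (1) is $1-\frac{1+o(1)}{4n}$.

**Proposition E.** *There are graphs of arbitrarily large maximum degree with $\lambda_c>\lambda_*+\frac1{200}$.*

Hence the Uniform Star Decomposition Conjecture is false, and the additive constant in Theorem C cannot be replaced by $o(1)$.

The exact value of $d(K_n)$ for $n\ge4$ is not determined here. For $K_4$ the known range shrinks from $[0.7722,0.8165]$ to $[0.7722,7/9]$.

The use of topology to find transversals goes back to Aharoni and Haxell [2]. Aharoni, Berger and Meshulam [1] combined it with Laplacian eigenvalues. Our proof of Theorem A instead bounds the Morse index of a function that measures conflicts.

## 2. Proof of Theorem A

Fix a blow-up with densities at least $1-r_e$. Let $\Sigma$ be the simplex of probability vectors on $\bigcup_vA_v$. Define
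$$q_{uv}(z)=\sum_{\substack{x\in A_u,\ y\in A_v\\ xy\text{ a conflict}}}z_xz_y,\qquad \Phi(z)=\phi(q(z)).$$
The function $\Phi$ is continuous.

Let $\sigma$ be a face of $\Sigma$ with vertex set $T$. Call $\sigma$ *full* if $T$ meets every cluster. Write $\sigma^\circ$ for its relative interior, and put
$$\sigma_\eta=\{z\in\sigma: z_x\ge\eta\text{ for all }x\in T\}.$$

We will show that on a full face, after smoothing, every critical point of $\Phi$ of small value has index at least $n$. This lets us push an $(n-1)$-dimensional disc off all full faces, which is topologically impossible.

**Lemma 2.1.** *A real symmetric matrix $S$ with trace $0$ and spectral radius at most $\kappa$, where $\kappa>0$, has at least $\operatorname{tr}(S^2)/(2\kappa^2)$ negative eigenvalues.*

*Proof.* If $\nu$ of the eigenvalues $\xi_i$ are negative, then
$$\sum\xi_i^2\le\kappa\sum|\xi_i|=2\kappa\sum_{\xi_i<0}|\xi_i|\le2\kappa^2\nu.\qquad\square$$

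**Lemma 2.2.** *Let $\sigma$ be a full face whose vertex set $T$ contains a conflict, and let $\alpha,\delta\in(0,1)$. For every sufficiently small $\eta>0$ there is a continuous function $F:\sigma\to\mathbb R$, smooth and Morse on $\sigma^\circ$, with the following properties.*

*(a) $|F-\Phi|<\delta$ on $\sigma$.*

*(b) Let $X$ be the negative gradient of $F$ on $\sigma^\circ$ for the metric $\sum_x dz_x^2/z_x$. If $F(z)<\alpha$ and $z_x\le\eta$, then $X_x(z)<0$.*

*(c) Every critical point $z\in\sigma^\circ$ with $F(z)<\alpha$ has index at least $n$.*

*Proof.* **Construction of $F$.** Let $E_T$ be the set of edges of $H$ that carry a conflict inside $T$. Regard $\phi$ as a function of $(q_e)_{e\in E_T}$, with $\tau$ ranging over the forest polytope of $(V,E_T)$. These coordinates $q_e(z)$ are positive on $\sigma^\circ$.

The function $\phi$ is nondecreasing and homogeneous of degree $1/2$. It is concave, because $\sqrt{\tau q}$ is jointly concave. For $q>0$ the maximiser $\tau$ is unique, by strict concavity in $\tau$. Hence $\phi$ is $C^1$ on the open orthant, with $\partial_e\phi=\sqrt{\tau_e/q_e}$. The maximiser is a convex combination of maximal forests. So for each component $C$ of $(V,E_T)$, with $|C|$ vertices,
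$$\sum_{e\in E(C)}q_e(\partial_e\phi)^2=\sum_{e\in E(C)}\tau_e=|C|-1. \tag{2}$$

Assume $\sqrt\eta\,|T|<\delta/3$. Let $\psi(q)=\mathbb E\,\phi((\xi_eq_e)_e)$, where the $\xi_e$ are independent with a smooth density supported in a small interval around $1$. Then $\psi$ is continuous, concave, nondecreasing and homogeneous of degree $1/2$. It is smooth on the open orthant.

As the interval shrinks, $\psi\to\phi$ uniformly on $q(\sigma)$, and $\nabla\psi\to\nabla\phi$ uniformly on $q(\sigma_\eta)$. We may therefore assume that $|\psi\circ q-\Phi|<\delta/3$ on $\sigma$ and, by (2), that for each component $C$,
$$\sum_{e\in E(C)}q_e(\partial_e\psi)^2\ge\alpha^2(|C|-1)\quad\text{on }q(\sigma_\eta). \tag{3}$$

On $\mathbb R^T_{\ge0}$ define
$$B(z)=\Big(\sum_x\sqrt{z_x}\Big)^2,\qquad F(z)=\psi(q(z))+\sqrt\eta\,B(z)+\sum_x l_xz_x .$$
By Sard's theorem we can choose $l_x\in(0,\delta/3)$ so that $F$ is Morse on $\sigma^\circ$. Since $B\le|T|$ on $\sigma$, (a) holds.

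**Proof of (b).** The function $F$ is homogeneous of degree $1$, so Euler's identity gives $X_x=-z_x(\partial_xF-F)$. On $\sigma^\circ$,
$$\partial_xF\ge\sqrt\eta\,\partial_xB\ge\sqrt{\eta/z_x}.$$
This is at least $1$ when $z_x\le\eta$, which proves (b).

**Proof of (c).** Let $z$ be a critical point with $\kappa:=F(z)<\alpha$. Then $\partial_xF(z)=\kappa>0$ for all $x\in T$, and $z\in\sigma_\eta$ by (b).

Put $c_e=\partial_e\psi(q(z))\ge0$. Define a symmetric $T\times T$ matrix $Q$ by $Q_{xy}=c_{uv}$ if $xy$ is a conflict between $A_u$ and $A_v$, and $Q_{xy}=0$ otherwise. Then
$$\sum_yQ_{xy}z_y=\partial_x(\psi\circ q)(z)\le\kappa .$$
The matrix $S=(\sqrt{z_x}\,Q_{xy}\sqrt{z_y})$ is similar to the nonnegative matrix $(Q_{xy}z_y)$. Its spectral radius is therefore at most $\kappa$.

The matrix $S$ is block diagonal, with one block $S_C$ for each component $C$ of $(V,E_T)$. Each block has zero diagonal, and is nonempty because $\sigma$ is full. If $|C|\ge2$, then (3) gives
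$$\operatorname{tr}(S_C^2)=2\sum_{e\in E(C)}c_e^2\,q_e(z)\ge2\alpha^2(|C|-1)>2\kappa^2(|C|-1).$$
By Lemma 2.1, $S_C$ has at least $|C|$ negative eigenvalues. If $|C|=1$, then $S_C$ is a nonempty zero block. In total, $S$ has at least $n$ nonpositive eigenvalues.

Since $Q$ is congruent to $S$, there is an $n$-dimensional subspace $W\subseteq\mathbb R^T$ on which $h^{\mathsf T}Qh\le0$. We have $z\notin W$, because $z^{\mathsf T}Qz=2\sum_e c_eq_e(z)=\psi(q(z))>0$.

By the concavity of $\psi$ and a direct computation of the Hessian of $B$,
$$\nabla^2F(z)[h,h]\le h^{\mathsf T}Qh-\frac{\sqrt\eta}{2}\sum_{\{x,y\}\subseteq T}\sqrt{z_xz_y}\Big(\frac{h_x}{z_x}-\frac{h_y}{z_y}\Big)^2 .$$
The last sum vanishes only on multiples of $z$. So $\nabla^2F(z)$ is negative definite on $W$.

Homogeneity gives $\nabla^2F(z)\,z=0$. The map $h\mapsto h-(\sum_xh_x)z$ therefore preserves the Hessian form, and it maps $W$ injectively into the tangent space of $\sigma$. This proves (c). $\square$

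*Proof of Theorem A.* Suppose that $\Lambda(H,r)<1$ and that there is no transversal. Let $D$ be the $(n-1)$-dimensional simplex of probability vectors on $V$. Define $f_0:D\to\Sigma$ by $f_0(\mu)=\sum_v\mu_vp_v$. Since $q_{uv}(f_0(\mu))\le r_{uv}\mu_u\mu_v$, we have $\Phi\circ f_0<1$.

Call a continuous map $f:D\to\Sigma$ *admissible* if $f=f_0$ on $\partial D$ and $\Phi\circ f<1$ on $D$. Let $K$ be a minimal subcomplex of $\Sigma$ that contains the image of some admissible map $f$.

The complex $K$ has a full face. Otherwise, composing $f$ with $z\mapsto(\sum_{x\in A_v}z_x)_{v\in V}$ would retract $D$ onto $\partial D$, contrary to Brouwer's theorem. Choose a full face $\sigma$ that is maximal in $K$, so that $\sigma^\circ$ is open in $K$. Its vertex set $T$ contains a conflict, since there is no transversal. Also $f(\partial D)$ misses $\sigma^\circ$. We shall construct an admissible map into $K\setminus\sigma^\circ$, contradicting minimality.

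Choose $\delta>0$ with $\max\Phi\circ f<1-3\delta$, and put $\alpha=1-2\delta$. For small $\eta>0$ define $R:\sigma\to\sigma$ by
$$R(z)=\frac{z-m(z)\mathbf 1}{1-m(z)|T|},\qquad m(z)=\min\{\eta,\ \min_{x\in T} z_x\}.$$
This map fixes $\partial\sigma$ and sends $\sigma\setminus\sigma_\eta$ into $\partial\sigma$. It tends uniformly to the identity as $\eta\to0$. Fix $\eta$ so small that $|\Phi\circ R-\Phi|<\delta$ and Lemma 2.2 applies. Take $F$ and $X$ from that lemma, and put $U=\{z\in\sigma:F(z)<\alpha\}$.

**The flow.** Multiply $X$ by a nonnegative smooth function that has compact support in $\sigma^\circ$ and equals $1$ near $\sigma_\eta$. The resulting flow $\varphi_s$ on $\sigma$ fixes $\partial\sigma$ and does not increase $F$. By (b), the set $U\setminus\sigma_\eta$ is forward invariant.

Let $Z\subseteq\sigma_\eta$ be the set of points of $U$ whose forward trajectories stay in $\sigma_\eta$. Each such trajectory converges to a critical point of $F$, which has index at least $n$ by (c). By the stable manifold theorem, $Z$ lies in a countable union of smooth submanifolds of $\sigma^\circ$ of codimension at least $n$.

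**General position.** We may assume that $f$ misses $Z$. To see this, approximate $f$ uniformly on the compact set $f^{-1}(\sigma_{\eta/4})$ by a polynomial map $g$ into the affine hull of $\sigma$. The translation vectors that make $g(D)$ meet $Z$ lie in countably many smooth images of manifolds of dimension at most
$$(\dim\sigma-n)+(n-1)<\dim\sigma.$$
They form a null set. So after an arbitrarily small translation, $g(D)$ misses $Z$.

Take a continuous function $\beta:K\to[0,1]$ that equals $1$ on $\sigma_{\eta/2}$ and $0$ outside $\sigma_{\eta/4}$. Replace $f$ by $f+(\beta\circ f)(g-f)$. If the approximation is close enough, the new map goes into $K$, is admissible, and still satisfies $\Phi\circ f<1-3\delta$. Where the coefficient of $g-f$ is $1$, the new map equals $g$. Elsewhere it avoids $\sigma_\eta$. So it misses $Z$.

**Removing $\sigma$.** By (a), the compact set $f(D)\cap\sigma$ lies in $U\setminus Z$. It is covered by the increasing family of open sets $\{z\in U:\varphi_s(z)\notin\sigma_\eta\}$, $s\ge0$, and hence by one of them. For this $s$, extend $R\circ\varphi_s$ by the identity to a continuous map $K\to K$, and compose it with $f$.

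The composite misses $\sigma^\circ$ and agrees with $f_0$ on $\partial D$. At every point that was moved, the new value of $\Phi$ is less than $\alpha+2\delta=1$. The composite is therefore admissible, which is the required contradiction. $\square$

## 3. Proof of Theorem B

For $c\in\mathbb R^V$, $s\in\mathbb R^E_{\ge0}$ and $U\subseteq V$, define
$$M_U=\sum_{\text{matchings }M\text{ of }H[U]}\ \prod_{e\in M}(-s_e^2)\prod_{v\in U\setminus V(M)}c_v .$$
Set $s_{uv}=0$ for non-edges. Then $M_\emptyset=1$, and for $v\in U$,
$$M_U=c_vM_{U-v}-\sum_{u\in U-v}s_{uv}^2M_{U-u-v}. \tag{4}$$
Call $(c,s)$ *feasible* if $M_U\ge0$ for all $U\subseteq V$.

**Lemma 3.1.** *If $(c,s)$ is feasible and $\tau\in P(H)$, then $\sum_vc_v\ge2\sum_e\sqrt{\tau_e}\,s_e$. The inequality is strict if all $s_e$ are positive and $H$ contains a cycle.*

*Proof.* The feasible pairs form a closed cone on which $c_v\ge0$ and $s_{uv}^2\le c_uc_v$. This settles the case $\tau=0$. For $\tau\neq0$, it shows that the minimum $\kappa$ of $\sum c_v$ over feasible pairs with $2\sum\sqrt{\tau_e}s_e=1$ is attained.

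Setting all variables to zero outside one component of the support of $s$ preserves feasibility. So there is a minimiser in which the edges with $s_e>0$ form a connected graph $J$, with vertex set $W$, and $c=0$ outside $W$. It suffices to prove, for any such minimiser, that $\kappa\ge1$, and that $\kappa>1$ if $J$ has a cycle.

First, $M_U>0$ for all $U\subsetneq W$. Otherwise take a minimal such $U$ with $M_U=0$, and a vertex $v\in W\setminus U$ with a $J$-neighbour in $U$. Then (4) gives $M_{U+v}<0$, a contradiction.

It follows that $M_W=0$, since otherwise we could decrease some $c_v$. Vary only the variables belonging to $J$. The function $\sum c_v-2\kappa\sum\sqrt{\tau_e}s_e$ then has a local minimum at our point on the hypersurface $M_W=0$. This hypersurface is smooth there, since $\partial M_W/\partial c_v=M_{W-v}>0$. By Lagrange multipliers there is $m>0$ such that
$$M_{W-v}=m\quad(v\in W),\qquad b_{uv}:=\frac{s_{uv}M_{W-u-v}}m=\kappa\sqrt{\tau_{uv}}\quad(uv\in E(J)). \tag{5}$$

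Next, for $u\in U\subseteq U'\subsetneq W$ we have
$$\frac{M_{U-u}}{M_U}\le\frac{M_{U'-u}}{M_{U'}}, \tag{6}$$
with strict inequality if $u$ has a $J$-neighbour in $U'\setminus U$. This follows by induction on $|U'|$ from (4), written as
$$\frac{M_U}{M_{U-u}}=c_u-\sum_{x\in U-u}s_{ux}^2\,\frac{M_{U-u-x}}{M_{U-u}}.$$

We now use Godsil's path tree [5]. Fix $o\in W$ and consider all paths $P$ in $J$ starting at $o$. For a nontrivial path $P$, let $P^-$ be $P$ without its last vertex. Let $N$ be the symmetric matrix indexed by these paths with:

- $N_{P,P}=c_v$ if $P$ ends at $v$;
- $N_{P,P^-}=N_{P^-,P}=-s_e$ if $e$ is the last edge of $P$;
- all other entries zero.

Put $y(P)=m^{-1}M_{W\setminus V(P)}\prod_{e\in P}s_e$. By (4), the identity $Ny=m^{-1}M_W\mathbf e_o$ holds for all values of $c$ and $s$. Here $m$ is held fixed, and $\mathbf e_o$ is the unit vector of the trivial path.

At the minimiser, $Ny=0$, $y>0$ and $y(o)=1$. Differentiating the identity there and taking the inner product with $y$ gives $y^{\mathsf T}(dN)y=m^{-1}dM_W$. By (5), this says
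$$\sum_{P\text{ ending at }v}y(P)^2=1,\qquad\sum_{P\text{ with last edge }e}y(P)y(P^-)=b_e .$$

Suppose $P$ ends with a step from $v$ to $u$. Applying (6) with $U=W\setminus V(P^-)$ and $U'=W-v$ gives $y(P)\le b_{uv}\,y(P^-)$. Therefore
$$|W|-1=\sum_{P\ne o}y(P)^2\le\sum_{e\in E(J)}b_e^2=\kappa^2\sum_{e\in E(J)}\tau_e\le\kappa^2(|W|-1),$$
and so $\kappa\ge1$.

If $J$ has a cycle $v_1\dots v_k$, choose $o=v_1$. Then (6) is strict for $P=v_1\dots v_k$, because $v_1$ is a neighbour of $v_k$ lying in $U'\setminus U$. Hence $\kappa>1$. $\square$

*Proof of Theorem B.* We use the standard fact that $t(H[U],r)$ is nondecreasing in $U$, and is strictly less than $t(H,r)$ for $U\ne V$ when $H$ is connected and $r>0$ (see [5, 8]).

Let $\mu$ and $\tau$ attain $\Lambda(H,r)$. Let $V'$ be the support of $\mu$, and put $t'=t(H[V'],r)$. Set $c_v=t'\mu_v$ and $s_{uv}=\sqrt{r_{uv}\mu_u\mu_v}$. Then $M_U$ is $\prod_{v\in U}\mu_v$ times the weighted matching polynomial of $H[U]$ evaluated at $t'$. So $(c,s)$ is feasible, and Lemma 3.1 gives
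$$\Lambda(H,r)\le t'\le t(H,r).$$
If $V'\ne V$, the second inequality is strict. If $V'=V$ and $H$ has a cycle, the first is strict. $\square$

## 4. Proof of Theorem C

Given $\lambda>0$ and a linear order $\prec$ on $V$, consider the recursion
$$w_v=\lambda-\sum_{u\sim v,\ u\prec v}\frac1{w_u}, \tag{7}$$
stopped if a nonpositive value appears.

**Lemma 4.1.** *We have $\lambda>\lambda_*(H)$ if and only if all $w_v$ are positive for every order $\prec$.*

*Proof.* Let $T(\prec,v)$ be the tree of decreasing paths starting at $v$, and let $A$ be its adjacency matrix. Gaussian elimination on $\lambda I-A$, from the leaves towards the root, has pivot $w_u$ at each path ending at $u$. So all values in (7) are positive exactly when $\lambda$ exceeds the spectral radius of $T(\prec,v)$ for every $v$.

Each $T_f$ has the form $T(\prec,v)$: reverse the labelling. Conversely, list the vertices reachable from $v$ by decreasing paths in decreasing order, and extend this list to a proper labelling $f$. Then $T(\prec,v)$ is a subtree of $T_f$. $\square$

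By (1) and Theorem A, only the inequality $\Lambda\le\lambda_*+1$ remains to be proved. Fix $\lambda>\lambda_*(H)$, a point $\tau\in P(H)$, and a positive probability vector $\mu$ on $V$. By continuity it suffices to show that
$$2\sum_{uv\in E}\sqrt{\tau_{uv}\mu_u\mu_v}\le\lambda+1. \tag{8}$$
We bound the left side using a fractional orientation of $H$, and then imitate that orientation by a random linear order.

**Step 1: a balanced fractional orientation.** Consider numbers $\theta_{uv},\theta_{vu}\ge0$ with $\theta_{uv}+\theta_{vu}=1$ for each edge $uv$. Put $L_u=\mu_u\sum_{v\sim u}\theta_{uv}\mu_v$. Let $\ell_u=\ell_u(L_u)$ be the positive root of
$$\ell_u^2-\mu_u\ell_u=L_u .$$
Choose $\theta$ to minimise $\sum_u\int_0^{L_u}\ell_u(L)\,dL$. Varying $\theta$ on a single edge shows that
$$\theta_{uv}>0\ \Longrightarrow\ \ell_u\le\ell_v. \tag{9}$$

The edges of a forest can be assigned injectively to endpoints, so $\sum_{uv}\tau_{uv}\min(\ell_u,\ell_v)\le\sum_u\ell_u$. By the AM–GM inequality and (9),
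$$\begin{aligned}
2\sum_{uv}\sqrt{\tau_{uv}\mu_u\mu_v}
&\le\sum_{uv}\tau_{uv}\min(\ell_u,\ell_v)+\sum_{uv}\frac{\mu_u\mu_v}{\min(\ell_u,\ell_v)}\\
&\le\sum_u\Big(\ell_u+\frac{L_u}{\ell_u}\Big)=1+2\sum_u(\ell_u-\mu_u).
\end{aligned} \tag{10}$$

**Step 2: a product form.** Form the digraph with an arc $u\to v$ whenever $\theta_{uv}>0$, and call its strong components *blocks*. By (9), $\ell$ is constant on each block. Order the blocks so that arcs between different blocks go forwards. Let $N'(u)$ be the set of neighbours of $u$ in its own block. Let $b_u$ be the total $\mu$-weight of the neighbours of $u$ in later blocks.

There are numbers $a_u>0$ such that
$$\frac{L_u}{\mu_u}=b_u+\sum_{v\in N'(u)}\mu_v\frac{a_u}{a_u+a_v}\qquad(u\in V). \tag{11}$$
This is Zermelo's theorem on paired comparisons [12], and we recall the proof. On a block with at least two vertices, maximise
$$\sum_{u\to v}\mu_u\mu_v\theta_{uv}\log\frac{a_u}{a_u+a_v}$$
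over positive probability vectors $a$. By strong connectivity, this function tends to $-\infty$ at the boundary, so a maximum exists. The function is invariant under scaling $a$, so at the maximum its derivative in each $\log a_u$ vanishes. That is,
$$\sum_{v\in N'(u)}\mu_v\Big(\theta_{uv}-\frac{a_u}{a_u+a_v}\Big)=0,$$
which gives (11). On a one-vertex block take $a_u=1$.

**Step 3: a random order.** For $s\in[0,1]$ put
$$g_u(s)=\ell_u+b_u+\sum_{v\in N'(u)}\mu_vs^{a_v}.$$
By (11),
$$\int_0^1g_u(s)\,a_us^{a_u-1}\,ds=\ell_u+\frac{L_u}{\mu_u}=\frac{\ell_u^2}{\mu_u}.$$
We can therefore take independent random variables $S_u\in(0,1)$ with densities $\mu_u\ell_u^{-2}g_u(s)a_us^{a_u-1}$. Put $X_u=\ell_u^2/g_u(S_u)$. Then
$$0<X_u\le\ell_u,\qquad \mathbb E\big[X_u\mathbf 1_{S_u<s}\big]=\mu_us^{a_u},\qquad\mathbb EX_u=\mu_u. \tag{12}$$

Order $V$ block by block, and within each block by decreasing $S_u$. By Lemma 4.1, the resulting values $w_u$ in (7) are positive. Define
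$$Y_u=b_u+\sum_{v\in N'(u)}X_v\mathbf 1_{S_v<S_u}.$$

Multiply (7) by $X_v$, sum over $v$, and take expectations. If $v$ lies in a later block than $u$, then $X_v$ is independent of $w_u$, so $\mathbb E[X_v/w_u]=\mathbb E[\mu_v/w_u]$. Hence
$$\lambda=\sum_u\mathbb E\Big[X_uw_u+\frac{Y_u}{w_u}\Big]\ge2\sum_u\mathbb E\sqrt{X_uY_u}. \tag{13}$$

Now condition on $S_u=s$, and write $g=g_u(s)$. By (12), $Y_u$ has conditional mean $y=g-\ell_u$. Its random summands are independent and lie in $[0,\ell_u]$, because $\ell$ is constant on the block. So its conditional variance is at most $\ell_uy$, and its conditional second moment is at most $y^2+\ell_uy=yg$.

Hölder's inequality, in the form $\mathbb EY\le(\mathbb E\sqrt Y)^{2/3}(\mathbb EY^2)^{1/3}$, now gives $\mathbb E[\sqrt{Y_u}\mid S_u]\ge y/\sqrt g$. Thus
$$\mathbb E\big[\sqrt{X_uY_u}\mid S_u\big]\ge\frac{\ell_uy}{g}=\ell_u-X_u .$$
Substituting in (13) yields $\lambda\ge2\sum_u(\ell_u-\mu_u)$. Together with (10), this proves (8) and Theorem C. $\square$

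## 5. Proof of Corollary D

The Motzkin–Straus theorem [9] states that $\sum_{uv\in E}\mu_u\mu_v\le\frac12(1-1/\omega)$ for every probability vector $\mu$. Also $\sum_e\tau_e\le n-1$ on $P(H)$. By Theorem A and the Cauchy–Schwarz inequality,
$$\lambda_c(H)^2\le\Lambda(H)^2\le2(1-1/\omega)(n-1).$$
The right side equals $a+b-1$ for $K_{a,b}$, and $2n-4+2/n$ for $K_n$.

The lower bounds come from the star decomposition of [4]. We check them using Lemma 4.1.

For $K_{a,b}$ take $\lambda=\sqrt{a+b-1}$. List $b-1$ vertices of the part of size $b$, then the other part, and then the remaining vertex. The values in (7) are $\lambda$, $a/\lambda$ and $0$, respectively. So $\lambda_*^2\ge a+b-1$.

For $K_n$, recursion (7) reads $w_1=\lambda$ and $w_{i+1}=w_i-1/w_i$. Hence $\lambda_*(K_n)=x_n$, where $x_1=0$ and $x_j$ is the positive solution of $x_j-1/x_j=x_{j-1}$. For $j\ge2$ we have $x_j\ge1$ and $x_j^2=x_{j-1}^2+2-x_j^{-2}$. It follows that $x_j^2\ge j-1$, and then that
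$$x_n^2\ge2(n-1)-\sum_{j=1}^{n-1}\frac1j\ge2n-3-\ln n.\qquad\square$$

## 6. Proof of Proposition E

Csikvári and Nagy [4] used a bow-tie with unequal densities to refute the inhomogeneous form of their conjecture. We attach leaves to make the densities equal.

Let $k\ge4$ be even. Take two triangles sharing a vertex $o$, and call the other four vertices *outer*. Form $H_k$ by attaching $k(k-4)$ leaves to $o$ and $k(k-\frac32)$ leaves to each outer vertex.

**Claim 1: $\lambda_c(H_k)\ge k$.** We describe clusters of total weight $k$, to be normalised afterwards.

- The cluster of a leaf is a single point of weight $k$. It conflicts with a private point of weight $1/k$ in the neighbouring cluster.
- The rest of $A_o$ consists of two points $o_1,o_2$, each of weight $2$.
- For an outer vertex of triangle $i$, the rest of its cluster consists of a point of weight $\frac12$, which conflicts with $o_i$, and a point of weight $1$.
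- In each triangle, the two points of weight $1$ conflict.

After normalisation every density is $1-k^{-2}$. A transversal cannot use a private point, so it uses some $o_i$. It must then use both points of weight $1$ in triangle $i$, and these conflict. So there is no transversal.

**Claim 2: $\lambda_*(H_k)<\lambda:=k-\frac1{200}$.** Let $n_v$ be the number of leaves at $v$. Since $n_v\le k\lambda$, we have
$$\lambda-\frac{n_v}\lambda\ge k-\frac{n_v}k-\frac1{100}.$$
The right side is $3.99$ at $o$ and $1.49$ at the outer vertices.

Fix any order on $V(H_k)$. Run (7) on the bow-tie alone, in the induced order, with $\lambda$ replaced by $3.99$ at $o$ and by $1.49$ at the outer vertices. Call the resulting values $\bar w_v$. We have
$$\frac1{0.49}<2.05,\qquad\frac1{1.49}<0.672,\qquad\frac1{1.49-1/1.49}<1.222.$$
So each triangle behaves as follows.

| Outer vertices before $o$ | Amount subtracted from $\bar w_o$ | Both outer values are positive if |
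|---|---|---|
| 0 | $0$ | $\bar w_o>2.05$ |
| 1 | at most $0.68$ | $\bar w_o>1.23$ |
| 2 | at most $1.9$ | $\bar w_o>0$ |

In each row the amount subtracted and the threshold sum to at most $2.05$. The other triangle subtracts at most $1.9$. Since $2.05+1.9<3.99$, all $\bar w_v$ are positive.

Now run (7) on $H_k$. A leaf that precedes its neighbour gets the value $\lambda$. By induction along the order, every bow-tie vertex satisfies $w_v\ge\bar w_v+j_v/\lambda$, where $j_v$ is the number of leaves of $v$ that follow $v$. If a leaf follows its neighbour $v$, then $w_v>1/\lambda$, so the leaf's value $\lambda-1/w_v$ is positive. Thus all values are positive, and Lemma 4.1 proves the claim.

The two claims give $\lambda_c(H_k)>\lambda_*(H_k)+\frac1{200}$. $\square$
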